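\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{frag}[Def]{Question}

\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VBP}{\mathsf{VBP}}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\wt}{\widetilde}

\title[Determinantal Representations for Associahedra]{Adjoints of Associahedra: Determinantal Representations Exist Exactly up to Eight Particles}
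\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The universal adjoint of the $(n-3)$-dimensional ABHY associahedron is the numerator of the planar $n$-point tree amplitude of $\phi^3$ theory. We prove that it is the determinant of a matrix of linear forms if and only if $n\leq 8$. More generally, the largest matrix of polynomials without constant terms that has this determinant is of size $\min\{\binom{n-2}{2},\lfloor n^2/4\rfloor-1\}$. Optimal matrices are obtained from Kronecker sums, each of which exhibits a hidden zero of the amplitude. As an application we find polytopes whose adjoint hypersurface is singular in codimension two and still has no determinantal representation. Finally, we show that representations of polynomial size with affine linear entries exist if and only if the complexity classes $\VP$ and $\VBP$ coincide.
\end{abstract}
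\maketitle

\section{Introduction}
\emph{Positive geometry} expresses scattering amplitudes through canonical forms of semialgebraic sets. Its basic example is the \emph{ABHY associahedron} \cite{ABHY}, whose canonical form gives the planar tree amplitude of $\phi^3$ theory. Attach a variable $X_a$ to each diagonal $a$ of a convex $n$-gon. The amplitude and its numerator are
\[
\Amp_n=\sum_T\prod_{a\in T}\frac1{X_a}\qquad\text{and}\qquad \Adj_{n-3}=\sum_T\prod_{a\notin T}X_a,
\]
where $T$ runs over the triangulations of the $n$-gon. The polynomial $\Adj_{n-3}$ has degree $\binom{n-2}{2}$ and is called the \emph{universal adjoint} of the associahedron \cite{Telen}.

Arkani-Hamed, Cao, Dong, Figueiredo and He \cite{hidden} discovered that $\Adj_{n-3}$ vanishes on certain linear spaces, the \emph{hidden zeros}, for no reason visible in its definition. They asked whether it is the determinant of a predictable matrix that explains these zeros. Br\"user, Kummer and Pavlov \cite{BKP} studied this as a question about \emph{determinantal representations}, that is, matrices of linear forms with a given determinant. They found such matrices for $n=5$ and $n=6$. For $n\geq7$ they excluded a special shape of matrix, the AV-representations. They left the general question open and expected a negative answer for all $n\geq 7$ \cite[Section 7]{BKP}.

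In this article we settle the question. Representations do exist for $n=7$ and $n=8$, and they exist for no larger $n$. This follows from a result that allows entries of any degree: the largest square matrix of polynomials without constant terms whose determinant is $\Adj_{n-3}$ has size exactly
\[
\min\left\{\binom{n-2}{2},\ \left\lfloor\frac{n^2}{4}\right\rfloor-1\right\}.
\]

Determinantal representations correspond to maximal Cohen--Macaulay modules of rank one on the hypersurface \cite{Beauville}. The usual obstruction, which \cite{BKP} applies to other adjoints, is smoothness. It is of no use here, since for $n\geq6$ our hypersurface is singular in codimension two, and it has many divisor classes. Instead we show that every such module singles out two edges of the $n$-gon. The module then survives when we perturb $\Adj_{n-3}$ by the product of the variables whose diagonals separate these edges. For $n\geq9$ the degree of this product is too small for a linear matrix to exist.

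The article is organized as follows. In Section \ref{sec:prelim} we prove that the hypersurface is normal and find generators of its class group. In Section \ref{sec:construct} we state the main result, Theorem \ref{thm:main}, and construct the optimal matrices. Example \ref{ex:eight} gives the matrix for eight particles, and Remark \ref{rem:zeros} explains the link to hidden zeros.

Sections \ref{sec:divisors} and \ref{sec:bound} contain the proof of optimality. The two edges are found in Theorem \ref{thm:split}, and the perturbation is carried out in Theorem \ref{thm:bound}. Corollary \ref{cor:polytope} addresses a second question from \cite{BKP}, on adjoints with a large singular locus.

Finally, in Section \ref{sec:large} we allow constant terms, and hence matrices of any size. Theorem \ref{thm:vp} shows that the sum over triangulations is complete for Valiant's class $\VP$. Unless $\VP=\VBP$, the amplitude is therefore not even a quotient of two determinants of polynomial size with affine linear entries.

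\section{Preliminaries on the Universal Adjoint}\label{sec:prelim}
We fix a convex $n$-gon with $n\geq4$ and write $a\times b$ if the diagonals $a$ and $b$ cross. Let $S$ be the polynomial ring over $\C$ in the variables $X_a$, let $F=\Adj_{n-3}$, and let $R=S/(F)$. We identify primes of $R$ with primes of $S$ containing $F$. For a subpolygon $P$ we denote by $F_P$ the analogous polynomial in the diagonals of $P$. If $P$ is a triangle, then $F_P=1$.

A diagonal $a$ cuts the $n$-gon into two subpolygons $P$ and $\bar P$, its \emph{sides}. Setting $X_a=0$ selects the triangulations that contain $a$. This gives the well-known factorization (see \cite[Section 3]{Telen})
\begin{equation}\label{eq:factor}
F|_{X_a=0}=F_P\cdot F_{\bar P}\cdot\prod_{b\times a}X_b .
\end{equation}
The factors on the right involve pairwise disjoint sets of variables.

\begin{lem}
The polynomial $F$ involves every variable, is divisible by none, and is irreducible.
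\end{lem}
\begin{proof}
The first two claims hold because each diagonal lies in some but not all triangulations. As $F$ is multi-affine, each variable occurs in exactly one irreducible factor. If $a\times b$, then $F\in(X_a,X_b)$, so some irreducible factor lies in this ideal. It is divisible by neither variable and hence involves both. Since the crossing graph of the diagonals is connected, there is only one factor.
\end{proof}

\begin{Def}[Boundary divisors]
For $a\times b$ let $L_{ab}=\cV(X_a,X_b)$. For a side $P$ of $a$ that is not a triangle let $C_P=\cV(X_a,F_P)$. We call these prime divisors on $\Spec R$ the \emph{boundary divisors}. If $P$ is a triangle, we put $C_P=0$.
\end{Def}

By \eqref{eq:factor} the ring $R/(X_a)$ is reduced, and
\begin{equation}\label{eq:div}
\dv(X_a)=C_P+C_{\bar P}+\sum_{b\times a}L_{ab}.
\end{equation}

\begin{prop}\label{prop:class}
The ring $R$ is normal, and its class group is generated by the boundary divisors.
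\end{prop}
\begin{proof}
For $n=4$ the polynomial $F$ is linear, so let $n\geq5$. Let $R^\circ$ be obtained from $R$ by inverting all variables. It suffices to show that $R^\circ$ is factorial. Indeed, $R$ is regular at the generic points of the boundary divisors because the rings $R/(X_a)$ are reduced. So $R$ is then normal by Serre's criterion, and the second claim follows from \cite[Proposition II.6.5]{Hartshorne}.

Let $a$ be the diagonal that cuts off a vertex $v$, let $P$ be the remaining $(n-1)$-gon, and let $b_1,\dots,b_{n-3}$ be the diagonals at $v$. Then
\[
F=X_a\,g+F_P\,X_{b_1}\cdots X_{b_{n-3}},
\]
where $g$ does not involve $X_a$. After inverting $F_P$ we can solve for $X_a$, so $R^\circ[1/F_P]$ is a localization of a polynomial ring. By Nagata's criterion it remains to show that $F_P$ is a prime element or a unit of $R^\circ$.

Let $A$ be the Laurent polynomial ring in the diagonals of $P$ modulo $F_P$. This is a domain. Put $w_j=1/X_{b_j}$. Up to a monomial, $g$ equals
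\[
\gamma=\sum_{T\not\ni a}\prod_{e\in T}X_e^{-1}\in A[w_1,\dots,w_{n-3}].
\]
Thus $R^\circ/(F_P)$ is a localization of $(A[w]/(\gamma))[X_a]$, and we show that $A[w]/(\gamma)$ is a domain. The polynomial $\gamma$ is multi-affine and has no constant term. The coefficient of $w_j$ is a unit times at most two polynomials $F_Q$ with $Q\subsetneq P$, so it is non-zero in $A$. Suppose that $\gamma=\gamma_1\gamma_2$ over the fraction field $K$ of $A$. The factors involve disjoint sets of variables, and one of them, say $\gamma_1$, has no constant term. The linear part of $\gamma$ then involves only variables of $\gamma_1$, so $\gamma_2$ is constant. Hence $K[w]/(\gamma)$ is a domain. Finally, the leading monomial $w_1\cdots w_{n-3}$ of $\gamma$ has coefficient one. Therefore $A[w]/(\gamma)$ is free over $A$ and embeds into $K[w]/(\gamma)$.
\end{proof}

We call three pairwise crossing diagonals a \emph{triple}. No side of a member of a triple is a triangle.

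\begin{lem}\label{lem:sing}
Let $\fp\subseteq S$ be a prime of height three that contains $F$ and $X_a$. If $R_\fp$ is not regular, then $\fp=(X_a,X_b,X_e)$ for a triple $a,b,e$.
\end{lem}
\begin{proof}
All partial derivatives of $F$ lie in $\fp$. Each non-constant factor in \eqref{eq:factor} defines a normal hypersurface, so at least two factors lie in $\fp$. They involve disjoint sets of variables. Together with $X_a$ they therefore generate a prime of height three, which is $\fp$.

Suppose that the claim fails. Then the diagonals $b\times a$ with $X_b\in\fp$ do not cross each other. The diagonals crossing $a$ form a grid $[\alpha]\times[\beta]$ with $\alpha+\beta=n-2$, in which the non-crossing sets are the chains. Maximal chains have $n-3$ elements. So there is a triangulation $T$ that consists of diagonals crossing $a$ and contains all $b\times a$ with $X_b\in\fp$. View $\partial F/\partial X_a$ as a polynomial in the $X_b$ with $b\times a$. The coefficient of $\prod_{b\times a,\,b\notin T}X_b$ is the product of the variables of all diagonals of $P$ and $\bar P$. This term survives modulo $\fp$. Hence $\partial F/\partial X_a\notin\fp$, a contradiction.
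\end{proof}

\section{Determinantal Formulas}\label{sec:construct}
By a \emph{determinantal formula} for $F$ we mean a square matrix $M$ over $S$ with $\det M=F$ and $M(0)=0$. Its size is at most $\deg F$. If equality holds, then the linear part of $M$ is a determinantal representation. Our main result is the following.

\begin{thm}\label{thm:main}
For $n\geq4$ the largest size of a determinantal formula for $\Adj_{n-3}$ is
\[
\min\left\{\binom{n-2}{2},\ \left\lfloor\frac{n^2}{4}\right\rfloor-1\right\}.
\]
It is attained by a matrix of forms with integer coefficients. In particular, $\Adj_{n-3}$ has a determinantal representation if and only if $n\leq8$.
\end{thm}

In this section we construct the matrices. The proof is completed in Section \ref{sec:bound}.

\begin{Def}[Splittings and rungs]
A \emph{splitting} is a pair of distinct edges of the $n$-gon. Removing them leaves two paths $u_1,\dots,u_p$ and $v_1,\dots,v_q$ with $p+q=n$, labeled so that the removed edges are $u_1v_1$ and $u_pv_q$. The other $pq-2$ segments $u_iv_j$ are diagonals. We call them the \emph{rungs}.
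\end{Def}

Fix a splitting with $p,q\geq2$. We write $Y_{ij}$ for the variable of the rung $u_iv_j$ and put $Y_{11}=Y_{pq}=0$. Let $J_{i,i+1}=1$, and for $k\geq i+2$ let
\[
J_{ik}=\frac1{X_{u_iu_k}}\sum_T\prod_{a\in T}\frac1{X_a},
\]
where $T$ runs over the triangulations of the polygon $u_i,\dots,u_k$. These are the Berends--Giele currents \cite{BG}. Given polynomials $\rho_1,\dots,\rho_{p-1}$, let $U$ be the strictly upper triangular $p\times p$ matrix with
\[
U_{ik}=\rho_i\cdots\rho_{k-1}\,J_{ik}\qquad(i<k).
\]
In the same way we define a $q\times q$ matrix $V$ from the second path and polynomials $\sigma_1,\dots,\sigma_{q-1}$. Let
\begin{equation}\label{eq:K}
K=U\otimes I_q+I_p\otimes V-\operatorname{diag}(Y_{ij}),
\end{equation}
with rows and columns indexed lexicographically by the pairs $(i,j)$.

\begin{lem}\label{lem:det}
Let $M$ be obtained from $K$ by deleting the first column and the last row. Then
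\[
\det M=\prod_i\rho_i\cdot\prod_j\sigma_j\cdot\prod_{a\text{ rung}}X_a\cdot\Amp_n .
\]
\end{lem}
\begin{proof}
Since $Y_{11}$ and $Y_{pq}$ do not occur in $M$, we may replace both by $1$. Write $-K=Y-N$ with $Y$ diagonal and $N$ strictly upper triangular. The top right entry of $(Y-N)^{-1}=\sum_{m\geq0}(Y^{-1}N)^mY^{-1}$ is
\[
\sum\frac{N_{z_0z_1}\cdots N_{z_{m-1}z_m}}{Y_{z_0}\cdots Y_{z_m}} .
\]
The sum is over all sequences $(1,1)=z_0,\dots,z_m=(p,q)$ in which each step increases exactly one coordinate.

In a triangulation, the path of triangles from $u_1v_1$ to $u_pv_q$ crosses exactly the rungs that belong to the triangulation. These form such a sequence. The third side of each triangle on the path is a segment $u_iu_k$ or $v_jv_l$, and the polygon behind it is triangulated arbitrarily. Thus the sum equals $\prod\rho_i\prod\sigma_j\cdot\Amp_n$. By Cramer's rule it also equals $(-1)^{pq+1}\det(-M)/\det Y=\det M/\det Y$.
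\end{proof}

\begin{prop}\label{prop:exist}
For $n\geq8$ the polynomial $\Adj_{n-3}$ has a determinantal formula of size $\lfloor n^2/4\rfloor-1$. For $4\leq n\leq 8$ it has a determinantal representation. In both cases the entries can be taken to be forms with integer coefficients.
\end{prop}
\begin{proof}
Let $p=\lfloor n/2\rfloor$ and $q=\lceil n/2\rceil$. If $p\geq4$, we start from $\rho_i=\prod_{k\geq i+2}X_{u_iu_k}$ and move the factor $X_{u_1u_p}$ from $\rho_1$ to $\rho_{p-1}$. Then every $\rho_i$ is non-constant. Each $X_{u_iu_k}$ occurs in exactly one $\rho_h$, and $i\leq h<k$. Since $J_{ik}$ has degree $-(k-i-1)$, it follows that $U_{ik}$ is a form of positive degree. If $q\geq4$, we choose the $\sigma_j$ in the same way. For $n\geq8$, Lemma \ref{lem:det} now gives $\det M=F$, and $M$ has size $pq-1$. Note that the entries of $U$ are linear if $p=4$, and likewise for $V$.

If $p\leq3$, we take $\rho_1=Y_{21}$, and $\rho_2=X_{u_1u_3}$ if $p=3$. Then $U$ has linear entries, but $\det M$ acquires the extra factor $Y_{21}$. Column $(2,1)$ of $M$ has only two non-zero entries, namely $Y_{21}$ in row $(1,1)$ and $-Y_{21}$ in row $(2,1)$. We add row $(2,1)$ to row $(1,1)$ and then delete row and column $(2,1)$. This divides the determinant by $\pm Y_{21}$ and does not change the non-zero entries of column $(1,2)$. If $q\leq 3$, we proceed in the same way with $\sigma_1=Y_{12}$. After adjusting a sign we obtain determinantal representations of sizes $1,3,6,10,15$ for $n=4,\dots,8$.
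\end{proof}

\begin{ex}\label{ex:eight}
The polynomial $\Adj_5$ has degree $15$ and $132$ terms. Let $u_i=i$ and $v_j=9-j$. Put $Y_i=\operatorname{diag}(X_{i8},X_{i7},X_{i6},X_{i5})$, where $X_{18}=X_{45}=0$, and
\[
V=\begin{pmatrix}0&X_{68}&X_{57}&X_{68}+X_{57}\\0&0&X_{57}&X_{58}\\0&0&0&X_{58}\\0&0&0&0\end{pmatrix}.
\]
Deleting the first column and the last row of the $16\times16$ matrix
\[
K=\begin{pmatrix}V-Y_1&X_{13}I_4&X_{24}I_4&(X_{13}+X_{24})I_4\\0&V-Y_2&X_{24}I_4&X_{14}I_4\\0&0&V-Y_3&X_{14}I_4\\0&0&0&V-Y_4\end{pmatrix}
\]
gives a determinantal representation of $\Adj_5$.
\end{ex}

\begin{rem}\label{rem:zeros}
The hidden zeros of \cite{hidden} are indexed by the splittings with $p,q\geq2$. The one belonging to our splitting is the linear space on which $Y_{ij}=y_i+y'_j$ for some numbers $y_i,y'_j$. There we have
\[
K=(U-\operatorname{diag}(y))\otimes I_q+I_p\otimes(V-\operatorname{diag}(y')).
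\]
At a general point both triangular matrices in parentheses have distinct eigenvalues. So $K$ is diagonalizable with eigenvalues $-Y_{ij}$. Two of these are zero, hence $K$ has corank at least two and $\det M=0$. Thus, for every $n$, each hidden zero is made manifest by one of the matrices \eqref{eq:K}. Sorting Feynman diagrams along the line between two external legs was used earlier by Zhou \cite{Zhou} to prove the hidden zeros. See also \cite{LR} for related splitting formulas.
\end{rem}

\section{Divisors of Determinantal Formulas}\label{sec:divisors}
In this section and the next, let $n\geq5$ and let $M$ be any square matrix over $S$ with $\det M=F$. The $R$-module $\coker M$ has projective dimension one over $S$, so it is maximal Cohen--Macaulay (MCM). It has rank one and is therefore divisorial. By Proposition \ref{prop:class} we have
\[
\coker M\cong I(\xi):=\{\varphi:\dv(\varphi)\geq\xi\}\cup\{0\},\qquad \xi=\sum m_{ab}L_{ab}+\sum c(P)\,C_P,
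\]
for suitable integers $m_{ab}$ and $c(P)$. The dual module $I(-\xi)\cong\coker M^t$ is MCM as well. If a side $P$ is a triangle, we put $c(P)=c(\bar P)$. We are free to add $\dv(X_a)$ to $\xi$. This raises all $m_{ab}$ and the values of $c$ on both sides of $a$ by one.

\begin{thm}\label{thm:split}
There are a splitting and a choice of $\xi$ with the following properties.
\begin{enumerate}
\item Every component of $\xi$ is contained in $\cV(X_a)$ for some rung $a$.
\item If $a,b,e$ is a triple and $b,e$ are not rungs, then $|m_{ab}-m_{ae}|\leq1$.
\end{enumerate}
\end{thm}

Our main tool is a case of Hartshorne's connectedness theorem \cite{Hconn}.

\begin{lem}\label{lem:conn}
Let $\fq\subseteq S$ be a prime of height four containing $F$. On $\Spec R_\fq$, neither $\xi$ nor $-\xi$ is linearly equivalent to a sum $Z+Z'$ of non-zero effective divisors whose supports meet only in the closed point.
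\end{lem}
\begin{proof}
Let $I$ and $I'$ be the ideals of $Z$ and $Z'$ in $R_\fq$. If $I\cap I'$ is MCM, then $R_\fq/(I\cap I')$ has depth two. On the other hand, consider
\[
0\to R_\fq/(I\cap I')\to R_\fq/I\oplus R_\fq/I'\to R_\fq/(I+I')\to0.
\]
The middle term has positive depth, and the last term is non-zero of finite length. So the first term has depth one.
\end{proof}

\begin{lem}\label{lem:window}
Let $a\times b$, and let $Q$ be a side of $b$ that is not a triangle.
\begin{enumerate}
\item For both sides $P$ of $a$ we have $|m_{ab}-c(Q)-c(P)|\leq1$.
\item Let $f$ be a diagonal of $\bar Q$ that crosses $a$, and let $Q'$ be the side of $f$ containing $Q$. Then $|(m_{ab}-c(Q))-(m_{af}-c(Q'))|\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j$ be the integer to be bounded, and write $F=X_ag+X_bh$. Modulo $(X_a,X_b)$ the polynomials $g$ and $h$ equal $F|_{X_b=0}/X_a$ and $F|_{X_a=0}/X_b$, which are given by \eqref{eq:factor}. We first find a prime $\fq$ of height four that is minimal over $(X_a,X_b,g,h)$ and satisfies $\xi\sim jL_{ab}$ on $\Spec R_\fq$.

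In case (i) we may assume that $P$ is not a triangle. Let $e$ be the diagonal that cuts off the endpoint of $b$ in $P$. It is a diagonal of $P$ and crosses $b$. So $X_e$ occurs in $F_P$ but not in $F_{\bar P},F_Q,F_{\bar Q}$. Likewise some $X_{e'}$ occurs in $F_Q$ and in none of the other three polynomials. Set $X_a=X_b=0$, solve $F_P=F_Q=0$ for $X_e$ and $X_{e'}$, and leave the other variables generic. This defines $\fq$. The boundary divisors through $\fq$ are $L_{ab}$, $C_P$ and $C_Q$, and \eqref{eq:div} gives $C_P\sim C_Q\sim-L_{ab}$.

In case (ii) take $\fq=(X_a,X_b,X_f,F_Q)$. Modulo $(X_a,X_b)$, the elements $g$ and $h$ are unit multiples of $F_Q$ and $X_f$ in $S_\fq$. By \eqref{eq:factor} for the polygon $Q'$ we have $F_{Q'}\in\fq$. The boundary divisors through $\fq$ are $L_{ab},L_{af},C_Q,C_{Q'}$, and \eqref{eq:div} gives $L_{af}\sim C_Q\sim-L_{ab}$ and $C_{Q'}\sim L_{ab}$.

Now consider the function $h/X_a=-g/X_b$ on $\Spec R_\fq$. It has a simple pole along $L_{ab}$ and no other poles. Its divisor of zeros $Z'$ has support $\cV(g,h)$, which meets $L_{ab}$ only in the closed point. If $|j|\geq2$, then one of $\pm\xi$ is equivalent to $L_{ab}+(|j|-1)Z'$. This contradicts Lemma \ref{lem:conn}.
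\end{proof}

An \emph{arc} is a non-empty proper set of consecutive edges of the $n$-gon. A diagonal $b$ \emph{lies in} an arc $\Gamma$ if $\Gamma$ contains all edges of the $n$-gon on one side of $b$. This side is unique, and we denote it by $P_b$.

\begin{Def}[Neutral arcs]
An arc $\Gamma$ is \emph{neutral} if the following hold.
\begin{enumerate}[label=(N\arabic*)]
\item $c(P_b)-c(\bar P_b)=0$ for all $b$ in $\Gamma$.
\item $m_{be}-c(P_b)-c(P_e)=0$ for all crossing $b,e$ in $\Gamma$.
\item $(m_{ab}-c(P_b))-(m_{ae}-c(P_e))\leq1$ for all triples $a,b,e$ with $b,e$ in $\Gamma$.
\end{enumerate}
Otherwise $\Gamma$ is of \emph{type} $1$, $2$ or $3$, according to the first condition that fails. For each arc of type $1$ or $2$ we fix one violation. We call the non-zero left-hand side the \emph{charge} of $\Gamma$, and the divisor $C_{P_b}$ or $L_{be}$, respectively, its \emph{witness}.
\end{Def}

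None of the left-hand sides changes when we add a divisor $\dv(X_a)$ to $\xi$. Diagonals in disjoint arcs $\Gamma$ and $\Gamma'$ do not cross. A diagonal $b$ lies in both only if $\Gamma$ and $\Gamma'$ are the arcs of its two sides, and then no diagonal in $\Gamma$ or $\Gamma'$ crosses $b$.

\begin{lem}\label{lem:charge}
Disjoint arcs of type at most two have charges of opposite signs.
\end{lem}
\begin{proof}
Let $Z,Z'$ be the witnesses and $\lambda,\lambda'$ the charges. If $Z=C_P$ and $Z'=C_{\bar P}$, then $\lambda'=-\lambda$. Otherwise the equations of $Z$ and $Z'$ involve disjoint sets of variables and generate a prime $\fq$ of height four. For each $X_b\in\fq$ we subtract $c(\bar P_b)\dv(X_b)$ from $\xi$, where $P_b$ refers to the arc on whose witness $X_b$ vanishes. Then $\xi=\lambda Z+\lambda'Z'$ on $\Spec R_\fq$, and Lemma \ref{lem:conn} gives $\lambda\lambda'<0$.
\end{proof}

\begin{lem}\label{lem:three}
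Every arc that is disjoint from an arc of type three is neutral.
\end{lem}
\begin{proof}
Let $\Gamma$ be of type three, let $a,b,e$ violate (N3), and let $\Gamma'$ be disjoint from $\Gamma$. None of $a,b,e$ lies in $\Gamma'$. We normalize $\xi$ so that $c(\bar P_f)=0$ for all $f$ in $\Gamma'$, where $P_f$ refers to $\Gamma'$, and so that $c(P)=0$ whenever $c(P)=c(\bar P)$. In particular, $c$ vanishes on both sides of every diagonal in $\Gamma$, and $m_{ab}-m_{ae}\geq2$.

By Lemma \ref{lem:window}(i), both $m_{ab}$ and $m_{ae}$ differ from $c(P)$ by at most one, for either side $P$ of $a$. So $c$ takes the same value on the two sides of $a$, and this value is zero. Together with Lemma \ref{lem:window}(ii), applied to $b$ and to $e$, we obtain
\begin{equation}\label{eq:three}
m_{ab}=1,\qquad m_{ae}=-1,\qquad m_{af}=0\quad\text{for all $f$ in $\Gamma'$ that cross $a$}.
\end{equation}
Replacing $\xi$ by $-\xi$ exchanges the roles of $b$ and $e$.

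Suppose that $\Gamma'$ has type at most two, with witness $Z'$ and charge $\lambda'$. We may assume $\lambda'>0$. At the generic point of $L_{ab}\cap Z'$ we have $\xi=L_{ab}+\lambda'Z'$ by \eqref{eq:three}. This contradicts Lemma \ref{lem:conn}.

Suppose that $\Gamma'$ has type three, with violating triple $a',f,f'$. By symmetry, $c$ vanishes on both sides of $a'$, and the analogue of \eqref{eq:three} holds for $a'$. In particular $a\neq a'$. Let $\mu=m_{aa'}$ if $a\times a'$, and $\mu=0$ otherwise. Then $|\mu|\leq1$ by Lemma \ref{lem:window}(i). After possibly replacing $\xi,b,f$ by $-\xi,e,f'$ we have $\mu\leq0$. At every prime that contains $X_a,X_{a'},X_b,X_f$ and no other variable,
\[
\xi=L_{ab}+L_{a'f}+\mu L_{aa'} .
\]
Let $\fq=(X_a,X_{a'},X_b,X_f)$. Lemma \ref{lem:conn} excludes $\mu=0$, so $\mu=-1$. If $a$ does not cross $f$, then $\dv(X_a)=L_{ab}+L_{aa'}$ on $\Spec R_\fq$. Hence $\xi\sim2L_{ab}+L_{a'f}$, which is excluded as well. Thus $a\times f$, and by symmetry $a'\times b$.

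We now localize at the prime $\fq'=\fq+(F_{P_b})$ of height five. Let $z=F_{\bar P_f}$. Neither $a$ nor $a'$ is a diagonal of $\bar P_f$. So \eqref{eq:factor} for this polygon shows that $z$ is a unit multiple of $F_{P_b}$ modulo $X_b$. Therefore
\[
(z_1,\dots,z_5)=(X_a,X_{a'},X_b,z,X_f)
\]
is a regular system of parameters of $S_{\fq'}$. The divisors $C_{\bar P_b}$ and $C_{P_f}$ do not pass through $\fq'$. With indices modulo five, \eqref{eq:div} gives
\[
\dv(X_bX_f)-\xi=L_{aa'}+L_{a'b}+C_{P_b}+C_{\bar P_f}+L_{af}=\sum_{i=1}^5\cV(z_i,z_{i+1}).
\]
Since $I(-\xi)$ is MCM, the ring $S_{\fq'}/\bigcap_i(z_i,z_{i+1})$ is Cohen--Macaulay. It is a flat local extension of the localized Stanley--Reisner ring of the complex with facets $\{i,i+1,i+2\}$, which is then Cohen--Macaulay too. By Reisner's criterion \cite[Corollary 5.3.9]{BH}, the first homology of this two-dimensional complex with coefficients in $\C$ must vanish. But the complex is a M\"obius strip, a contradiction.
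\end{proof}

The last ingredient is a fact from the theory of circular-arc graphs, cf.\ \cite{Spinrad,HH}. We include a proof.

\begin{lem}\label{lem:pierce}
Suppose that a family of arcs is colored with two colors so that disjoint members have different colors. Then there are two edges such that every member contains one of them.
\end{lem}
\begin{proof}
We may assume that the family is non-empty. Number the edges by the integers modulo $n$. For $x\in\mathbb Z$ let $\nu(x)$ be minimal such that $\{x+1,\dots,\nu(x)\}$ contains an interval representing a member $\Gamma_x$. The function $\nu$ is non-decreasing. If $\nu(\nu(x))\geq x+n$ for some $x$, then the edges $x$ and $\nu(x)$ have the required property. Otherwise, for all $x$,
\[
\Gamma_{x-1},\Gamma_x\subseteq\{x,\dots,\nu(x)\}\quad\text{and}\quad\Gamma_{\nu(x)}\subseteq\{\nu(x)+1,\dots,x+n-1\}.
\]
So $\Gamma_{x-1}$ and $\Gamma_x$ both differ in color from $\Gamma_{\nu(x)}$. Then all $\Gamma_x$ have the same color, which is absurd.
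\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Color the arcs of type at most two by the sign of their charge, and those of type three arbitrarily. By Lemmas \ref{lem:charge}, \ref{lem:three} and \ref{lem:pierce} there is a splitting such that all arcs avoiding its two edges are neutral. Every diagonal that is not a rung lies in one of the at most two maximal such arcs, and two crossing ones lie in the same arc. By (N1) we can choose $\xi$ so that $c$ vanishes on both sides of all these diagonals. Then (N2) gives (i), and (N3) gives (ii).
\end{proof}

\section{The Upper Bound}\label{sec:bound}
We now deform the hypersurface together with the module $\coker M$.

\begin{thm}\label{thm:bound}
If $n\geq5$ and $M$ is a square matrix of polynomials with $\det M=\Adj_{n-3}$, then the corank of $M(0)$ is at most $\lfloor n^2/4\rfloor-1$.
\end{thm}

Step 2 of the proof is a local cohomology argument due to Grothendieck and Koll\'ar, cf.\ \cite{Kollar}.

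\begin{proof}
Take a splitting and a divisor $\xi$ as in Theorem \ref{thm:split}, and let $G$ be the product of the $pq-2$ variables of the rungs. After adding a multiple of $\dv(G)$ we may assume that $\xi$ is effective. Let
\[
\wt R=S[t]/(F+tG).
\]
This is a domain with $\wt R/(t)=R$. The ring $\wt R[1/G]=S[1/G]$ is regular, and $\wt R/(X_a)=(R/(X_a))[t]$ is reduced for every rung $a$. Hence $\wt R$ is normal. Each boundary divisor $Z\subseteq\cV(G)$ gives a prime divisor $\wt Z=Z\times\mathbb A^1$ on $\Spec\wt R$. By Theorem \ref{thm:split}(i), replacing each $Z$ by $\wt Z$ turns $\xi$ into a divisor $\wt\xi$. Let $\wt I\subseteq\wt R$ be its ideal. As $t$ vanishes on no component of $\wt\xi$, it is a non-zerodivisor on $\wt R/\wt I$. So $N=\wt I/t\wt I$ is an ideal of $R$. We show that $N=I(\xi)$. For a prime $\fp$ of $R$ we write $\wt\fp$ for its preimage in $\wt R$.

\smallskip\noindent\textbf{Step 1:} \emph{The ideals $N$ and $I(\xi)$ agree at all primes $\fp$ of height at most two in $R$.}
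If $G\notin\fp$, both are the unit ideal. So let $X_a\in\fp$ for a rung $a$. If $\fp$ has height one, both ideals are generated by the same power of $X_a$. If $\fp$ has height two, it suffices to show that $\wt I_{\wt\fp}$ is MCM. Indeed, $N_\fp$ is then MCM and thus determined by its localizations in height one.

If $R_\fp$ is regular, then so is $\wt R_{\wt\fp}$, and $\wt I_{\wt\fp}$ is free. Otherwise $\fp=(X_a,X_b,X_e)$ for a triple by Lemma \ref{lem:sing}. The boundary divisors through $\fp$ are $L_{ab},L_{ae},L_{be}$, and at $\wt\fp$ we have $\dv(X_a)=\wt L_{ab}+\wt L_{ae}$. If $b$ and $e$ are not rungs, then $m_{be}=0$ and $|m_{ab}-m_{ae}|\leq1$. So $\wt\xi$ is equivalent to $0$, $\wt L_{ab}$ or $\wt L_{ae}$. If, say, $b$ is a rung, then $F+tG$ is a unit multiple of $X_aX_b$ modulo $X_e$. Hence
\[
\dv(X_b)=\wt L_{ab}+\wt L_{be},\qquad\dv(X_e)=\wt L_{ae}+\wt L_{be}.
\]
The three divisors are then equivalent and of order at most two, so $\wt\xi$ is equivalent to $0$ or $\wt L_{ab}$. The ideals of $\wt L_{ab}$ and $\wt L_{ae}$ are MCM because these divisors are smooth. This completes Step 1. In particular $N\subseteq I(\xi)$.

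\smallskip\noindent\textbf{Step 2:} \emph{We have $N=I(\xi)$.}
Suppose not, and localize at a minimal prime $\fp$ of the support of $I(\xi)/N$. Its height in $R$ is at least three. Let $H^i$ denote local cohomology at $\wt\fp$. As $I(\xi)$ has depth at least three and $I(\xi)/N$ has finite length, we have $H^1(N)\cong I(\xi)/N\neq0$ and $H^2(N)=0$. Moreover $H^1(\wt I)=0$, since $\wt I$ is divisorial. We obtain an exact sequence
\[
0\to H^1(N)\to H^2(\wt I)\xrightarrow{\ t\ }H^2(\wt I)\to0 .
\]
Let $B=S[t]_{\wt\fp}$ and $d=\dim B\geq5$. By local duality \cite[Section 3.5]{BH}, $H^2(\wt I)$ is the Matlis dual of $\operatorname{Ext}_B^{d-2}(\wt I,B)$. The module $\wt I$ satisfies Serre's condition $S_2$. At a prime of $B$ of height $h<d$, its projective dimension is therefore at most $\max(h-2,1)\leq d-3$. So $H^2(\wt I)$ has finite length. The surjection $t$ is then injective, which contradicts $H^1(N)\neq0$.

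\smallskip\noindent\textbf{Step 3:} \emph{Conclusion.}
Localize at the origin and let $r$ be the corank of $M(0)$. Since $\wt I/t\wt I\cong\coker M$, the module $\wt I$ is MCM and minimally generated by $r$ elements. By the Auslander--Buchsbaum formula it is the cokernel of an $r\times r$ matrix over the local ring of $S[t]$, with entries in the maximal ideal. As $\wt I$ has rank one over $\wt R$, the determinant of this matrix is a unit multiple of $F+tG$. So $F+tG$ vanishes to order at least $r$ at the origin, and
\[
r\leq1+\deg G=pq-1\leq\lfloor n^2/4\rfloor-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A determinantal formula of size $r$ has corank $r$ at the origin, and $r\leq\deg F$. So the first two claims follow from Proposition \ref{prop:exist} and Theorem \ref{thm:bound}. For $n\geq9$ there is no determinantal representation because
\[
\binom{n-2}{2}-\left(\frac{n^2}4-1\right)=\frac{(n-2)(n-8)}4>0.\qedhere
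\]
\end{proof}

In \cite[Section 4]{BKP} it is asked whether a sufficiently large singular locus forces the adjoint of a polytope to have a determinantal representation. We show that codimension two, the most a normal hypersurface allows, is not enough. Put $X_{i,i+1}=X_{1n}=0$ and
\[
c_{ij}=X_{ij}+X_{i+1,j+1}-X_{i,j+1}-X_{i+1,j}\qquad(1\leq i,\ i+2\leq j\leq n-1).
\]
Fixing positive values of the $c_{ij}$ and requiring all $X_a\geq0$ defines an ABHY associahedron. Its normal fan is unimodular and independent of these values \cite[Section 3]{ABHY}. Let $\mathcal K_n$ be the projective polytope given by all inequalities $X_a\geq0$ and $c_{ij}\geq0$.

\begin{cor}\label{cor:polytope}
For $n\geq9$ the adjoint hypersurface of $\mathcal K_n$ is normal, is singular in codimension two, and has no determinantal representation.
\end{cor}
\begin{proof}
We show that the adjoint of $\mathcal K_n$ is $F$. This is an instance of the Cayley construction in \cite{GLX}. Since the normal fan is complete, every linear form can be written as $\sum_{a\in T}\lambda_aX_a+\sum\mu_{ij}c_{ij}$ with $\lambda_a\geq0$ for some triangulation $T$, and the coefficients are unique. Its minimum on an ABHY associahedron is $\sum\mu_{ij}c_{ij}$. So it is non-negative on the cone over $\mathcal K_n$ if and only if all $\mu_{ij}\geq0$. The dual cone is thus triangulated by the cones spanned by all $c_{ij}$ and the $X_a$ with $a\in T$, and these have the same determinant up to sign. By the dual volume formula \cite{GLX}, the canonical function of $\mathcal K_n$ is a scalar multiple of $\Amp_n/\prod c_{ij}$, whose numerator is $F$. The hypersurface $\cV(F)$ is singular along $\cV(X_a,X_b,X_e)$ for every triple. Now apply Proposition \ref{prop:class} and Theorem \ref{thm:main}.
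\end{proof}

Fixing the values of the $c_{ij}$ amounts to taking a special linear section of $\cV(F)$. Our results do not cover these sections.

\begin{frag}
For which $n$ does the adjoint of an ABHY associahedron with fixed general $c_{ij}$ have a determinantal representation?
\end{frag}

\section{Matrices of Arbitrary Size}\label{sec:large}
Every polynomial is the determinant of some matrix with affine linear entries \cite{Valiant}. In this section we ask whether the size of such a matrix for $\Adj_{n-3}$ can be polynomial in $n$.

Recall that $\VP$ consists of the families of polynomials whose degree and arithmetic circuit size are polynomially bounded. Its subclass $\VBP$ consists of the determinants of matrices of polynomial size whose entries are variables or constants. Allowing affine linear entries gives the same class. The two classes are generally believed to differ. A family in $\VP$ is \emph{complete} if every family in $\VP$ arises from it by substituting variables and constants, with a polynomial increase of the index. We work over $\C$.

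\begin{thm}\label{thm:vp}
The family $\Theta_n=\sum_T\prod_{a\in T}w_a$ is $\VP$-complete. Moreover, the following are equivalent:
\begin{enumerate}
\item $\Adj_{n-3}$ is the determinant of a matrix with affine linear entries whose size is polynomial in $n$;
\item $\Amp_n$ is a quotient of two such determinants;
\item $\VP=\VBP$.
\end{enumerate}
\end{thm}
\begin{proof}
Sorting triangulations by the triangle at a fixed edge gives a recursion over subpolygons that computes $\Theta_n$ with $O(n^3)$ operations. So the family is in $\VP$.

Let $f$ be a member of a family in $\VP$. We first write $f$ as a sum over labelings of a tree, as in \cite{Mengel,DMMRS}. By the depth reduction of \cite{VSBR}, $f$ has a circuit of polynomial size with $h=O(\log\deg f)$ layers, in which each gate is a product of two linear combinations of gates of the previous layer. The inputs are the variables and the constant $1$. Expanding this circuit gives
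\begin{equation}\label{eq:labels}
f=\sum_{\alpha}\prod_{ij\in H}\omega_{ij}(\alpha_i,\alpha_j).
\end{equation}
Here $H$ is the complete binary tree of depth $h$, with an extra node attached to each leaf. The label $\alpha_i$ of a node of the binary tree ranges over the gates of its layer, and the root and the extra nodes have a single label. The weights $\omega_{ij}$ are the coefficients of the linear combinations and, on the extra edges, the inputs.

Number the nodes $2,\dots,m-1$ in depth-first order, and add nodes $1$ and $m$ with a single label. Then $H$ is drawn without crossings on a convex $m$-gon. We complete it to a triangulated $m$-gon, giving weight one to all new edges. This preserves \eqref{eq:labels}.

Now we build a larger polygon. Replace a node $i$ with $s$ labels by a path of $2s-1$ consecutive vertices, and identify those in odd positions with the pairs $(i,\alpha)$. For $i<m$ insert a vertex $z_i$ between the paths $i$ and $i+1$. For $ij\in H$ give the diagonal from $(i,\alpha)$ to $(j,\beta)$ the weight $\omega_{ij}(\alpha,\beta)$. Give weight one to the diagonals from $z_i$ to the paths $i$ and $i+1$. All other diagonals get weight zero and are called forbidden.

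Consider a triangulation without forbidden diagonals. Take a segment from $(i,\alpha)$ to $(j,\beta)$ in it with $i<j$, starting with the edge that joins the nodes $1$ and $m$. We look at the triangle on this segment whose third vertex lies between the two endpoints. If $j>i+1$, the possible third vertices are the $(l,\gamma)$, where $ilj$ is the triangle of $H$ with $i<l<j$ and $\gamma$ is arbitrary. If $j=i+1$, the third vertex is $z_i$, and the two remaining polygons must be triangulated by the diagonals at $z_i$. So these triangulations correspond bijectively to the labelings in \eqref{eq:labels}, with the same weights. This proves completeness.

Let $\mathcal Q$ be the class of families of quotients of two families in $\VBP$. By a Schur complement, a matrix entry $1/X$ can be removed by adding a row and a column, which multiplies the determinant by $X$. So $\mathcal Q$ is stable under inverting the variables. Hence $\Adj_{n-3}$, $\Amp_n$ and $\Theta_n$ either all belong to $\mathcal Q$ or none does. Kaltofen and Koiran \cite{KK} proved that a polynomial which is a quotient of two determinants is itself a determinant of polynomially larger size. Thus (i) and (ii) are both equivalent to $(\Theta_n)\in\VBP$. By completeness this is equivalent to (iii).
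\end{proof}

\end{document}
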